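\documentclass[11pt]{article}
\usepackage{amsmath,amsthm,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{question}[theorem]{Question}
\newtheorem{theoremA}{Theorem}
\renewcommand{\thetheoremA}{\Alph{theoremA}}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}

\begin{document}

\title{Splitting of weakly closed elements\\ in the centre of a Sylow $2$-subgroup}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $S$ be a Sylow $p$-subgroup of a finite group $G$ and $W$ be the group of weakly closed elements of $S$. Glauberman and Lynd proved that $W$ is a direct factor of $Z(S)$ if $p$ is odd or $G$ is solvable. For $p=2$, they constructed counterexamples from simple groups having a noninner involutory automorphism that centralizes a Sylow $2$-subgroup, and they left open whether counterexamples can arise in any other way. We prove that every counterexample contains an element of $Z(S)$ inducing such an automorphism on a component of $G/O(G)$. The main step is to show that, if $O(G)=1$, then $W$ is always a direct factor of $Z(S)\cap F^*(G)$.
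\end{abstract}

{\let\thefootnote\relax
\footnotetext{Keywords: weakly closed elements, Sylow subgroups, fusion, quasisimple groups}
\footnotetext{Mathematics Subject Classification (2020): 20D20, 20D05, 20D45.}}

\section{Introduction}

All groups in this paper are finite, apart from one algebraic group. Let $p$ be a prime and $S$ be a Sylow $p$-subgroup of a group $G$. An element $x\in S$ is \textit{weakly closed} in $S$ with respect to $G$ if $x$ is the only $G$-conjugate of $x$ lying in $S$. These elements form a subgroup $W_G(S)$ of $Z(S)$, which is the centre of the fusion system $\mathcal F_S(G)$ (see \cite{GL}). We study the question of when $W_G(S)$ is a direct factor of $Z(S)$.

We write $O(G)$ for the largest normal subgroup of odd order in $G$ and $F^*(G)$ for the generalized Fitting subgroup. For an abelian group $A$, we set $A^2:=\{a^2 : a\in A\}$. Other notation follows \cite{Gorenstein, GLS}.

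If $S$ is normal in $G$, then $W_G(S)$ is a direct factor of $Z(S)$ by coprime action. Glauberman and Lynd recently found that this holds much more generally.

\begin{theorem}\label{thmGL}
(\cite[Theorem 1.3]{GL}) Let $S$ be a Sylow $p$-subgroup of a group $G$. Suppose that $p$ is odd, or that $Z(S)\le O_{2',2}(G)$, or that $G$ is solvable. Then $W_G(S)$ is a direct factor of $Z(S)$.
\end{theorem}

From now on, $p=2$. Passing from $G$ to $G/O(G)$ changes neither $S$ nor $W_G(S)$ (see \cite[Section 2]{GL}), so nothing is lost by assuming $O(G)=1$. In that case, $W_G(S)=Z(G)$ by Glauberman's $Z^*$-theorem \cite{Zstar}.

The following construction, given in \cite{GL} for $L=A_6$, shows that some hypothesis is needed in Theorem \ref{thmGL}.

\begin{example}\label{exGL}
Let $L$ be a nonabelian simple group with a noninner automorphism $\alpha$ of order $2$ that centralizes a Sylow $2$-subgroup $T$ of $L$. For instance, take $L=A_6$ and let $\alpha$ be induced by a transposition. Let $G:=L\rtimes\langle a\rangle$, where $a$ has order $4$ and acts as $\alpha$, and let $S:=T\times\langle a\rangle$. Then $W_G(S)=Z(G)=\langle a^2\rangle$ is not a direct factor of $Z(S)=Z(T)\times\langle a\rangle$.
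\end{example}

Glauberman and Lynd remark that they know no other method of constructing counterexamples, and that their theorem might hold in wider generality \cite[Sections 1 and 2]{GL}. For groups, the problem they leave open can be put as follows.

\begin{question}\label{mainq}
Suppose that $W_G(S)$ is not a direct factor of $Z(S)$. Must this failure come from a simple group with an automorphism as in Example \ref{exGL}?
\end{question}

When $O(G)=1$, Theorem \ref{thmGL} requires $Z(S)\le O_2(G)$. Our first result replaces $O_2(G)$ by $F^*(G)$, and it gives information about every group.

\begin{theoremA}\label{thmA}
Let $G$ be a group with $O(G)=1$ and $S$ be a Sylow $2$-subgroup of $G$. Then $W_G(S)$ is a direct factor of $Z(S)\cap F^*(G)$. In particular, it is a direct factor of $Z(S)$ whenever $Z(S)\le F^*(G)$.
\end{theoremA}

Thus the splitting holds in all quasisimple groups. It does not hold in all perfect groups, so $F^*(G)$ cannot be replaced by $G'$ in Theorem \ref{thmA}.

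\begin{example}
Let $G_0=L\rtimes\langle a\rangle$ be as in Example \ref{exGL}. Let $B$ consist of those elements of the direct product of eight copies of $G_0$ whose coordinates have trivial product in $G_0/L$. Then $G:=B\rtimes A_8$ is perfect and $O(G)=1$. The element $z:=(a,\dots,a)$ is central in a Sylow $2$-subgroup $S$ of $G$, and $Z(G)=\langle z^2\rangle$. So $W_G(S)$ is not a direct factor of $Z(S)$.
\end{example}

Our second result answers Question \ref{mainq} affirmatively.

\begin{theoremA}\label{thmB}
Let $G$ be a group with $O(G)=1$, $S$ be a Sylow $2$-subgroup of $G$ and $W:=W_G(S)$. Then the following hold:
\begin{enumerate}
\item[\textnormal{(1)}] $W$ fails to be a direct factor of $Z(S)$ if and only if there is some $z\in Z(S)$ with $z^2\in W\setminus W^2$.
\item[\textnormal{(2)}] For each such $z$, there is a component $K$ of $G$, normalized by $z$, such that $z$ induces on $K/Z(K)$ a noninner automorphism of order $2$ that centralizes a Sylow $2$-subgroup.
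\end{enumerate}
\end{theoremA}

This yields the weakest hypothesis on composition factors that can take the place of solvability in Theorem \ref{thmGL}.

\begin{theoremA}\label{thmC}
For a class $\mathfrak X$ of nonabelian simple groups, the following are equivalent:
\begin{enumerate}
\item[\textnormal{(1)}] Whenever all nonabelian composition factors of a group $G$ belong to $\mathfrak X$ and $S\in\mathrm{Syl}_2(G)$, the group $W_G(S)$ is a direct factor of $Z(S)$.
\item[\textnormal{(2)}] No member of $\mathfrak X$ has a noninner automorphism of order $2$ that centralizes a Sylow $2$-subgroup.
\end{enumerate}
\end{theoremA}

To prove Theorem \ref{thmA}, it is not enough to split off the centre in each component. The complements must also be invariant under the automorphisms induced by $S$. We find such complements in Lemma \ref{quasisimple}. That lemma is the only place where the classification of finite simple groups is used.

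Our results apply to the fusion systems of finite groups. We do not settle the corresponding problem for exotic fusion systems. With the terminology of \cite{AKO, GLrigid}, it reads as follows.

\begin{question}
Let $\mathcal F$ be a saturated fusion system on a $2$-group $S$ such that $Z(\mathcal F)$ is not a direct factor of $Z(S)$. Does the centric linking system of some component of $\mathcal F$ have a noninner rigid automorphism?
\end{question}

\section{Preliminaries}

We begin with the transfer argument used in \cite[Section 2]{GL}.

\begin{lemma}\label{trace}
Let $H$ be a group, $T\in\mathrm{Syl}_2(H)$ and $D$ be an abelian normal $2$-subgroup of $H$. Then $C_D(H)$ has a complement in $C_D(T)$ which is invariant under every automorphism of $H$ normalizing both $T$ and $D$.
\end{lemma}

\begin{proof}
Consider the homomorphism $C_D(T)\to C_D(H)$, $d\mapsto\prod_h d^h$, where $h$ runs over a right transversal of $T$ in $H$. It does not depend on the transversal. On $C_D(H)$, it raises each element to the odd power $|H:T|$ and so is bijective. Its kernel is the required complement.
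\end{proof}

For a $2$-group $P$, let $d(P)$ be the largest order of an abelian subgroup of $P$, let $\mathcal A(P)$ be the set of abelian subgroups of that order, and let $J(P):=\langle\mathcal A(P)\rangle$. Each $A\in\mathcal A(P)$ satisfies $C_P(A)=A$, so $Z(P)\le J(P)$. We order the pairs $m(P):=(d(P),|J(P)|)$ lexicographically. If $P\le P_1$, then $m(P)\le m(P_1)$, with equality if and only if $J(P)=J(P_1)$.

\begin{lemma}\label{replacement}
(Thompson, \cite[Theorem 8.2.5]{Gorenstein}) Let $P$ be a $2$-group, $A\in\mathcal A(P)$ and $D$ be an abelian normal subgroup of $P$ that does not normalize $A$. Then some $A^*\in\mathcal A(P)$ normalizes $A$ and satisfies $A\cap D<A^*\cap D$.
\end{lemma}

The next lemma, and the norm argument behind it, go back to Glauberman \cite{Gwc}. Since several definitions of $J$ are in use, we prove the version that we need.

\begin{lemma}\label{squares}
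Let $G$ be a group, $S\in\mathrm{Syl}_2(G)$ and $y\in Z(S)^2$. If $N_G(J(S))$ centralizes $y$, then $y\in W_G(S)$.
\end{lemma}

\begin{proof}
Assume that $y\notin W_G(S)$. Then there are subgroups $P\le S$ containing $y$ such that $P^g\le S$ and $y^g\ne y$ for some $g\in G$. Choose one with $m(P)$ maximal. Thus:
\begin{equation}\label{star}
\text{if } y\in P_1\le S,\ m(P_1)>m(P) \text{ and } P_1^g\le S, \text{ then } y^g=y. \tag{$*$}
\end{equation}

(1) \textit{There is $Q\le S$ with $J(Q)=Q$, $m(Q)=m(P)$ and $y\in Z(Q)^2$ such that $H:=N_G(Q)$ does not centralize $y$, the group $R:=N_S(Q)$ is a Sylow $2$-subgroup of $H$, and $m(R)>m(Q)$.}

By Alperin's fusion theorem \cite[Part I, Theorem 3.5]{AKO}, any conjugation map $P\to S$ is a composite of maps induced by elements of groups $N_G(E)$ with $C_S(E)\le E\le S$. Consider a conjugation map that moves $y$, and the first step at which $y$ is moved. This gives such a subgroup $E$ which contains a conjugate of $P$ and whose normalizer does not centralize $y$. By \eqref{star}, $m(E)=m(P)$.

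Put $Q_0:=J(E)$. Then $Z(S)\le Z(Q_0)$, and $N_G(Q_0)$ does not centralize $y$. In particular, $Q_0\ne J(S)$. If $J(N_S(Q_0))=Q_0$, then $N_S(Q_0)$ is self-normalizing in $S$, which forces $Q_0=J(S)$. Hence $m(N_S(Q_0))>m(Q_0)$. Choose $g\in G$ which conjugates into $S$ a Sylow $2$-subgroup of $N_G(Q_0)$ containing $N_S(Q_0)$. Then $y^g=y$ by \eqref{star}, and $Q:=Q_0^g$ has the stated properties.

\medskip
Write $D:=Z(Q)$ additively. By (1), we can choose $A\in\mathcal A(R)$ with $A\not\le Q$, and we do so with $|A\cap D|$ maximal. Let $Y\subseteq 2D$ be the set of $H$-conjugates of $y$.

\medskip
(2) \textit{For each $u\in D$, the map $A\to D$, $a\mapsto[u,a]=u^a-u$ is a homomorphism.}

Assume that $D$ does not normalize $A$, and take $A^*$ as in Lemma \ref{replacement}. The choice of $A$ gives $A^*\le Q$. Then $D\le C_R(A^*)=A^*$, so $D$ normalizes $A$ after all. Therefore $[D,A]\le A$. So $A$ centralizes $[D,A]$, and (2) follows.

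\medskip
(3) \textit{Every $A$-orbit on $Y$ other than $\{y\}$ has length at least $4$.}

Suppose that $A$ fixes $y^h$, where $h\in H$. As $R\in\mathrm{Syl}_2(C_H(y))$, there is $k\in C_H(y)$ with $(AQ)^{h^{-1}k}\le R$. Since $m(AQ)>m(Q)$, we see from \eqref{star} that $h^{-1}k$ centralizes $y$. Hence $y^h=y$.

Now assume that $|A:C_A(u)|=2$ for some $u\in Y$. Then $C_A(u)\langle u\rangle$ belongs to $\mathcal A(R)$ and meets $D$ in a larger subgroup than $A$ does. So it lies in $Q$, and $C_A(u)$ centralizes $D$. By (2), we get $[2v,a]=[v,a^2]=0$ for all $v\in D$ and $a\in A$. As $u\in 2D$, it follows that $A$ fixes $u$, a contradiction.

\medskip
(4) \textit{$H$ centralizes $y$.}

Let $M:=\langle Y\rangle$. By (2) and (3), each $A$-orbit on $Y$ other than $\{y\}$ is a coset of a subgroup $I\le M$ with $|I|\ge4$. The sum of the elements of $I$ is $0$ if $I$ is noncyclic, and it is the involution of $I$ otherwise. In both cases it lies in $2I$. So the sum over the orbit lies in $2M$. Consequently, the $H$-invariant element $\sum_{u\in Y}u$ lies in $y+2M$. This gives $M=C_M(H)+2M$, and thus $M=C_M(H)$.

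\medskip
As (4) contradicts (1), the lemma follows.
\end{proof}

\begin{lemma}\label{criterion}
Let $G$ be a group, $S\in\mathrm{Syl}_2(G)$ and $W:=W_G(S)$. Then $W$ is a direct factor of $Z(S)$ if and only if $W\cap Z(S)^2=W^2$.
\end{lemma}

\begin{proof}
The condition is clearly necessary. Suppose that it holds. Put $N:=N_G(J(S))$ and $W_1:=C_{Z(S)}(N)$. By Lemma \ref{trace}, applied to $N$ and $Z(J(S))$, the group $W_1$ is a direct factor of $Z(S)$. All $N$-conjugates of elements of $Z(S)$ lie in $J(S)$, so $W\le W_1$. By Lemma \ref{squares}, we have $W_1^2\le W\cap Z(S)^2=W^2$. Hence $W_1=W\Omega_1(W_1)$, and any complement to $\Omega_1(W)$ in $\Omega_1(W_1)$ is a complement to $W$ in $W_1$.
\end{proof}

The remaining two lemmas record known facts. As usual, $SL_n^+=SL_n$ and $SL_n^-=SU_n$. In the first list, isomorphisms such as $PSL_2(q)\cong PSp_2(q)$, $PSL_4^{\pm}(q)\cong P\Omega_6^{\pm}(q)$ and $PSU_4(2)\cong PSp_4(3)$ have been taken into account.

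\begin{lemma}\label{multipliers}
(\cite[Sections 5.2, 5.3 and 6.1]{GLS}) Let $K$ be a quasisimple group whose centre is a nontrivial $2$-group. Then one of the following holds, where $q$ is odd:
\begin{enumerate}
\item[\textnormal{(a)}] $K\cong 2.A_n$ with $n\ge5$.
\item[\textnormal{(b)}] $K\cong Sp_n(q)$ with $n\ge2$ even, or $K$ is a central quotient of $SL_n^{\pm}(q)$ with $n\ge6$ even.
\item[\textnormal{(c)}] $K$ is a central quotient of $\mathrm{Spin}(V)$, where $V$ is a nondegenerate quadratic space of dimension $n\ge 6$ over $\mathbb F_q$.
\item[\textnormal{(d)}] $K$ is the simply connected version of $E_7(q)$.
\item[\textnormal{(e)}] $K/Z(K)$ is one of $PSL_3(4)$, $Sz(8)$, $G_2(4)$, $PSU_6(2)$, $Sp_6(2)$, $\Omega_8^+(2)$, $F_4(2)$, ${}^2E_6(2)$.
\item[\textnormal{(f)}] $K/Z(K)$ is one of $M_{12}$, $M_{22}$, $J_2$, $HS$, $Suz$, $Co_1$, $Ru$, $Fi_{22}$, $\mathbb B$.
\end{enumerate}
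\end{lemma}

\begin{lemma}\label{sylow}
(\cite{CarterFong}) Let $q$ be odd, and let $\varepsilon=\pm1$ satisfy $q\equiv\varepsilon\pmod 4$.
\begin{enumerate}
\item[\textnormal{(1)}] Let $P$ be a Sylow $2$-subgroup of $Sp_{2k}(q)$ or $SL^{\pm}_{2k}(q)$. The natural module is a direct sum $V_1\oplus\dots\oplus V_k$ of planes, orthogonal if there is a form, on which $P$ induces a Sylow $2$-subgroup $\Sigma$ of $S_k$. For each $i$, the group $P$ contains a generalized quaternion group $Q_i$ acting faithfully on $V_i$ and trivially on the other summands.
\item[\textnormal{(2)}] Let $V$ be a nondegenerate quadratic space over $\mathbb F_q$ and $P$ be a Sylow $2$-subgroup of its isometry group $GO(V)$. Then $V=V_1\perp\dots\perp V_k\perp V_0$, where $V_1,\dots,V_k$ are planes of type $\varepsilon$, and $V_0$ has dimension at most $1$ or is a plane of type $-\varepsilon$. Moreover,
\[
P=\bigl((D_1\times\dots\times D_k)\rtimes\Sigma\bigr)\times D_0
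\]
with $D_i\in\mathrm{Syl}_2(GO(V_i))$ and $\Sigma\in\mathrm{Syl}_2(S_k)$.
\end{enumerate}
\end{lemma}

In part (2), for $i\ge1$, the group $D_i$ is dihedral of order at least $8$ and contains reflections of both spinor norms, and $-1\in\Omega(V_i)$. Also, $D_0\cap\Omega(V)=1$, and $D_0$ contains a reflection if $V_0\ne0$.

Recall also that $\Sigma$ is the direct product of its transitive constituents, whose degrees are the powers of $2$ in the binary expansion of $k$. If $k>1$ is a power of $2$, then $\Sigma=\Sigma_0\wr C_2$ with $\Sigma_0$ transitive of degree $k/2$.

\section{Proofs of the main results}

We first treat quasisimple groups, in a form that takes automorphisms into account.

\begin{lemma}\label{quasisimple}
Let $K$ be a quasisimple group whose centre is a $2$-group, $T\in\mathrm{Syl}_2(K)$ and $U$ be a $2$-subgroup of $\mathrm{Aut}(K)$ normalizing $T$. Then $Z(K)$ has a $U$-invariant complement in $Z(T)$.
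\end{lemma}

\begin{proof}
We may assume that $Z(K)\ne1$, and we go through the cases of Lemma \ref{multipliers}. Bars denote images in $K/Z(K)$. By Burnside's fusion lemma, elements of $Z(T)$ that are conjugate in $K$ are conjugate in $N_K(T)$.

\medskip
(1) \textit{In case (a), we have $Z(T)=Z(K)$.}

Let $Z(K)=\langle c\rangle$, and assume that $Z(T)\ne Z(K)$. Then $\overline t$ is an involution for some $t\in Z(T)$. We may write $\overline t=(1\,2)(3\,4)s$, where $s$ is an even permutation fixing $1,2,3,4$. In $2.A_n$, even permutations with disjoint supports have commuting preimages, and the preimage of $\langle(1\,2)(3\,4),(1\,3)(2\,4)\rangle$ is a quaternion group. So a preimage of $(1\,3)(2\,4)$ conjugates $t$ to $tc$. Hence some element of $N_K(T)$ interchanges $t$ and $tc$. This is impossible, since $N_K(T)$ induces a group of odd order on $Z(T)$.

\medskip
(2) \textit{The lemma holds in case (b).}

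Write $K=X/Z_0$, where $X=SL_n^{\pm}(q)$, or $X=Sp_n(q)$ and $Z_0=1$. Let $P$ be the Sylow $2$-subgroup of $X$ mapping onto $T$, and let $Y$ be the preimage of $Z(T)$ in $P$. We use the notation of Lemma \ref{sylow} (1), with $n=2k$.

Each element of $U$ is induced by a product of inner, diagonal, field and graph automorphisms of $X$ (see \cite[Section 2.5]{GLS}). This product normalizes $P$ and $Y$, and it raises the eigenvalues of all elements of $X$ to one fixed power.

Let $y\in Y$ and $g\in Q_i$. Then $g^y=\mu g$ for some scalar $\mu\in Z_0$. We have $\mu=1$. This is clear in the symplectic case, and otherwise it holds because $1$ is an eigenvalue of $g$ of multiplicity at least $n-2>n/2$. So $y$ centralizes $Q_i$. As $Q_i$ is absolutely irreducible on its commutator space $V_i$, the element $y$ acts on $V_i$ as a scalar $\lambda_i$. Since $[y,P]\le Z_0$, there is for each $\sigma\in\Sigma$ a scalar $\mu_\sigma\in Z_0$ with
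\[
\lambda_{i\sigma}=\mu_\sigma\lambda_i\qquad(1\le i\le k).
\]
Note that $\mu_\sigma=1$ if $\sigma$ has a fixed point.

Suppose first that $X$ is symplectic or that $k$ is not a power of $2$. In the latter case, $\Sigma$ is generated by elements with fixed points. So in both cases $\lambda_i$ takes a constant value $\lambda_\Delta$ on each $\Sigma$-orbit $\Delta$. Let $e$ be the $2$-part of $n$. It divides each $2|\Delta|$, and we define
\begin{equation}\label{delta}
\delta(y):=\prod_\Delta\lambda_\Delta^{2|\Delta|/e}=\prod_\lambda\lambda^{n_\lambda/e}, \tag{$**$}
\end{equation}
where $\lambda$ runs over the eigenvalues of $y$ and $n_\lambda$ is the multiplicity of $\lambda$.

We have $\delta(y)^e=\det y=1$. If there is a form, then each scalar $\lambda_\Delta$ preserves it. So we may regard $\delta(y)$ as an element of $Z(X)$. The first expression in \eqref{delta} shows that $\delta:Y\to Z(X)$ is a homomorphism. The second shows that it commutes with the automorphisms coming from $U$. On scalars, $\delta$ is the power map with the odd exponent $n/e$. Therefore $\delta$ induces a $U$-equivariant homomorphism $Z(T)\to Z(K)$ which is bijective on $Z(K)$. Its kernel is a $U$-invariant complement.

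Suppose now that $X=SL_n^{\pm}(q)$ and that $k\ge4$ is a power of $2$. Then $\lambda_i$ is constant on each of the two blocks of $\Sigma=\Sigma_0\wr C_2$. Considering an element that interchanges the blocks, we see that the two values agree up to sign. Let $t\in X$ act as $1$ on the planes of the first block and as $-1$ on those of the second. Then each element of $Y$ is a scalar or a scalar multiple of $t$.

We may assume that $Z(T)\ne Z(K)$. Then $t\in Y$, and $\pm t$ are the only nonscalar involutions in $Y$. They are conjugate in $P$, so $-1\in Z_0$ and they have the same image in $K$. This image generates a $U$-invariant complement.

\medskip
(3) \textit{The lemma holds in case (c).}

Write $K=\mathrm{Spin}(V)/Z_0$, and let $c$ generate the kernel of $\mathrm{Spin}(V)\to\Omega(V)$. With the notation of Lemma \ref{sylow} (2), we may assume that the preimage $\widehat T$ of $T$ in $\mathrm{Spin}(V)$ maps onto $T_0:=P\cap\Omega(V)$. Note that $k\ge2$, and that $D_i$ maps onto $GO(V)/\Omega(V)$ for each $i\ge1$.

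Let $\widehat y\in\widehat T$ map into $Z(T)$, and let $y$ be its image in $T_0$. Then $g^y=\pm g$ for all $g\in T_0$. For $i\ge1$, the involution with $(-1)$-eigenspace $V_i$ lies in $T_0$. It is not conjugate to its negative, as $n>4$. So $y$ preserves each $V_i$, and hence also $V_0$.

Given $i\ge 1$ and $g_1\in D_i$, choose $j\ge1$ with $j\ne i$ and $g_2\in D_j$ with $g:=g_1g_2\in T_0$. Then $g$ is trivial on the nonzero $y$-invariant space $(V_i+V_j)^\perp$, so $g^y=g$. Hence $y$ acts on $V_i$ as an element of $Z(D_i)=\{\pm1\}$. Since $D_0\cap\Omega(V)=1$, it follows that $y$ is trivial on $V_0$.

Suppose that $c\notin Z_0$, and assume that $y\ne\pm1$. Then $y$ is $-1$ on some $V_i$ with $i\ge1$, and it is $1$ on some $V_j\ne0$ with $j\ge0$. Choose vectors $u\in V_i$ and $v\in V_j$ whose reflections lie in $P$ and have the same spinor norm. The product of these reflections lies in $T_0$. So, in the Clifford algebra, a scalar multiple $\widehat g$ of $uv$ lies in $\widehat T$. The element $\widehat y$ is a scalar multiple of the product of the vectors in an orthogonal basis of the $(-1)$-eigenspace of $y$. This space has even dimension, so $\widehat y$ anticommutes with $u$ and commutes with $v$. Thus $[\widehat y,\widehat g]=c\notin Z_0$, a contradiction. Hence $y=\pm1$. As $\mathrm{Spin}(V)$ is perfect, $\widehat y$ is central in it. Therefore $Z(T)=Z(K)$.

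Suppose that $c\in Z_0$. As $Z(K)\ne1$, we have $K=\Omega(V)$ and $Z(K)=\{\pm1\}$. Taking $y=-1$ above gives $V_0=0$. Since $T=T_0$ induces $\Sigma$ on the planes, the signs of any $y\in Z(T)$ are constant on the $\Sigma$-orbits. If $n=8$, then $\Sigma$ is transitive and $Z(T)=Z(K)$. If $n\ne8$, then all automorphisms of $K$ are induced by semilinear similarities of $V$ (see \cite[Chapter 2]{KL}), and these preserve the multiplicities of the eigenvalues $\pm1$. So \eqref{delta} defines a $U$-invariant homomorphism $Z(T)\to\{\pm1\}$ with $\delta(-1)=-1$. Its kernel is the required complement.

\medskip
(4) \textit{The lemma holds in case (d).}

Let $Z(K)=\langle c\rangle$, and let $\mathbf K$ be the ambient simply connected algebraic group. Centralizers of semisimple elements of $\mathbf K$ are connected. So semisimple elements of $K$ that are conjugate in $\mathbf K$ are conjugate in $K$ (see \cite[Theorems 14.16 and 21.11]{MT}). The Sylow $2$-subgroups of the simple group $E_7(q)$ are self-normalizing by \cite{Kondratev}, so $N_K(T)=T$. Hence distinct elements of $Z(T)$ are not conjugate in $\mathbf K$. The Weyl group contains $-1$, so every semisimple element of $\mathbf K$ is conjugate to its inverse. Thus $Z(T)$ is elementary abelian.

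The elements of order at most $2$ in a maximal torus of $\mathbf K$ form the group $\Lambda/2\Lambda$ of order $128$, where $\Lambda$ is the $E_7$ lattice. The roots give $63$ of them, all conjugate to $h:=h_\alpha(-1)$ for a root $\alpha$. The element $c$ is represented by a vector of norm $6$ having even inner product with all of $\Lambda$. So the quadratic form $v\mapsto (v,v)/2 \bmod 2$ takes the value $1$ on these $63$ elements and the value $0$ on their products with $c$. Together with $1$ and $c$, this accounts for all $128$ elements. Hence every noncentral involution of $\mathbf K$ is conjugate to $h$ or to $hc$.

It follows that either $Z(T)=Z(K)$, or $Z(T)=\{1,c,z,zc\}$, where $z$ is the unique element of $Z(T)$ conjugate to $h$. Inner, diagonal and field automorphisms preserve the class of $h$. So in the second case $\langle z\rangle$ is a $U$-invariant complement.

\medskip
(5) \textit{The lemma holds if $\overline K$ has a $U$-invariant subgroup $\overline H\ge\overline T$ such that $C_{\overline H}(O_2(\overline H))\le O_2(\overline H)$ and $C_{Z(\overline T)}(\overline H)=1$.}

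Let $H$ be the preimage of $\overline H$ in $K$ and $D:=Z(O_2(H))$. The first condition gives $Z(T)\le O_2(H)$, so $C_D(T)=Z(T)$. The second gives $C_D(H)=Z(K)$. Now apply Lemma \ref{trace}.

\medskip
(6) \textit{The lemma holds in case (e).}

Here $\overline B:=N_{\overline K}(\overline T)$ is a $U$-invariant Borel subgroup. For $PSL_3(4)$, $Sz(8)$ and $G_2(4)$, the group $Z(\overline T)$ has order $4$, $8$ and $4$, respectively, and $\overline B$ permutes its involutions transitively. So (5) applies with $\overline H=\overline B$.

For $PSU_6(2)$, $\Omega_8^+(2)$ and ${}^2E_6(2)$, the group $Z(\overline T)$ is the root subgroup of the highest root and has order $2$. For $Sp_6(2)$ and $F_4(2)$, it is the product of the root subgroups of the highest long and the highest short root (see \cite[Section 3.3]{GLS}). In each of these five groups, some long simple root is orthogonal to the roots just named. By the commutator relations, the corresponding minimal parabolic subgroup centralizes $Z(\overline T)$.

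Let $\overline H$ be generated by $\overline B$ and those minimal parabolic subgroups above $\overline B$ which do not centralize $Z(\overline T)$. Then $\overline H$ is $U$-invariant. It is a proper parabolic subgroup, so $C_{\overline H}(O_2(\overline H))\le O_2(\overline H)$ (see \cite[Section 2.6]{GLS}). An element of $C_{Z(\overline T)}(\overline H)$ is centralized by all minimal parabolic subgroups above $\overline B$. These generate $\overline K$, so the element is trivial. Thus (5) applies.

\medskip
(7) \textit{The lemma holds in case (f).}

By \cite{Atlas}, $\overline K$ has a unique conjugacy class of maximal subgroups $\overline H$ of the following shape.
\[
\begin{array}{ll@{\qquad}ll}
\overline K&\overline H&\overline K&\overline H\\ \hline
M_{12}&4^2{:}D_{12}&Co_1&2^{11}{:}M_{24}\\
M_{22}&2^4{:}A_6&Ru&2^{3+8}{:}L_3(2)\\
J_2&2^{2+4}{:}(3\times S_3)&Fi_{22}&2^{10}{:}M_{22}\\
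HS&4^3{:}L_3(2)&\mathbb B&2^{2+10+20}.(M_{22}{:}2\times S_3)\\
Suz&2^{4+6}{:}3A_6&&
\end{array}
\]
Each has odd index and satisfies $C_{\overline H}(O_2(\overline H))\le O_2(\overline H)$. None is the centralizer of an involution, so by maximality none centralizes an involution. The class has odd length. Hence the $2$-subgroup of $\mathrm{Aut}(\overline K)$ induced by $T$ and $U$ normalizes one of its members. That member is self-normalizing in $\overline K$ and therefore contains $\overline T$. Thus (5) applies.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thmA}]
Let $R:=O_2(G)$, let $K_1,\dots,K_r$ be the components of $G$, and put $T_i:=S\cap K_i\in\mathrm{Syl}_2(K_i)$. Since $O(G)=1$, the group $F^*(G)$ is the central product of $R,K_1,\dots,K_r$, and $Z(K_i)\le Z(R)$ for all $i$. So $S_0:=S\cap F^*(G)$ is the central product of $R,T_1,\dots,T_r$, and
\[
Z(S_0)=Z(R)Z(T_1)\cdots Z(T_r).
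\]

For one $K_i$ in each $S$-orbit of components, Lemma \ref{quasisimple} provides an $N_S(K_i)$-invariant complement $C_i$ to $Z(K_i)$ in $Z(T_i)$. Conjugating by elements of $S$, we obtain complements $C_1,\dots,C_r$ which are permuted by $S$. Thus $C:=C_1\cdots C_r$ is $S$-invariant, and $Z(S_0)=Z(R)C$.

Suppose that $c_1\cdots c_r\in Z(R)$ with $c_i\in C_i$. This product centralizes $K_i$, and so does each $c_j$ with $j\ne i$. Hence $c_i\in Z(K_i)\cap C_i=1$. It follows that $Z(S_0)=Z(R)\times C$. Taking fixed points of $S$ gives
\[
Z(S)\cap F^*(G)=C_{Z(S_0)}(S)=C_{Z(R)}(S)\times C_C(S).
\]
By Lemma \ref{trace}, the group $W_G(S)=Z(G)=C_{Z(R)}(G)$ is a direct factor of $C_{Z(R)}(S)$. The theorem follows.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thmB}]
Part (1) is Lemma \ref{criterion}. For (2), let $z\in Z(S)$ with $z^2\in W\setminus W^2$.

We first observe that $z\notin F^*(G)$. Indeed, by Theorem \ref{thmA}, we have $Z(S)\cap F^*(G)=W\times C$ for some subgroup $C$. If $z=wc$ with $w\in W$ and $c\in C$, then $c^2\in W\cap C=1$. This gives $z^2=w^2$, contrary to the choice of $z$.

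Let $K$ be a component of $G$. Then $z$ centralizes $S\cap K$, which is not contained in $Z(K)$. Distinct components commute, so $z$ normalizes $K$.

Assume that $z$ induces an inner automorphism on every component. Then there is an element $x$ in the product of the components such that $zx^{-1}$ centralizes all of them. Both $z$ and $x$ centralize $O_2(G)$. Hence $zx^{-1}\in C_G(F^*(G))\le F^*(G)$, contrary to $z\notin F^*(G)$.

So $z$ induces a noninner automorphism on some component $K$. An automorphism of a perfect group that is trivial modulo the centre is trivial. Therefore the automorphism induced on $K/Z(K)$ is also noninner. It has order $2$ because $z^2\in W=Z(G)$, and it centralizes the Sylow $2$-subgroup $(S\cap K)/Z(K)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thmC}]
Example \ref{exGL} shows that (1) implies (2). Conversely, suppose that (1) fails for a group $G$. Then it also fails for $G/O(G)$, so we may assume that $O(G)=1$. Theorem \ref{thmB} gives a component $K$ such that $K/Z(K)$ has a noninner automorphism of order $2$ centralizing a Sylow $2$-subgroup. As $K/Z(K)$ is a composition factor of $G$, it belongs to $\mathfrak X$. So (2) fails.
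\end{proof}

\end{document}
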